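\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CA{A_+^\circ}
\def\CB{B_+^\circ}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\P{\mathcal P}
\def\x{\mathbf x}
\def\sa{\mathrm{sa}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\sc Hilbert and Thompson quasi-isometries on cones in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the large scale geometry of the cone of positive invertible elements determines the Jordan structure of an operator algebra. If two such cones admit a Thompson's metric quasi-isometry of distortion less than $2$, then the algebras are Jordan isomorphic. This holds for all von Neumann algebras, and for all unital $C^*$-algebras without two-dimensional irreducible representations. For the latter class the constant $2$ is optimal. We also prove that every Hilbert's metric quasi-isometry of the cone of an infinite dimensional factor or simple unital $C^*$-algebra, with multiplicative constant at most $1+10^{-4}$, is at bounded distance from an isometry. The first result is a noncommutative form of the nonlinear Amir--Cambern theorem, and the second is an infinite rank counterpart of the rigidity theorems of Kleiner--Leeb and Eskin--Farb.
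\end{abstract}

\section{Introduction}

The set $\CA$ of positive invertible elements of a unital $C^*$-algebra $A$ carries two classical metrics, both defined by the order. Writing $M(x/y):=\inf\{\beta>0\colon x\le\beta y\}$, they are
\[
d_T(x,y)=\log\max\{M(x/y),M(y/x)\}\quad\mbox{and}\quad d_H(x,y)=\log M(x/y)M(y/x).
\]
The first is Thompson's metric \cite{Thom}. The second is Birkhoff's version \cite{Bi} of Hilbert's metric, and is a metric on the set $\ol A_+^\circ$ of rays. For $A=C(K)$ the logarithm identifies $(\CA,d_T)$ with the Banach space $C(K,\mathbb R)$, while for $A=M_n(\mathbb C)$ the space $\ol A_+^\circ$ is the symmetric space $SL_n(\mathbb C)/SU_n$ with an invariant Finsler metric.

The isometries of these spaces are well understood. Moln\'ar \cite{Mol} found them for $B(H)$, and Hatori and Moln\'ar \cite{HM} treated Thompson's metric for all unital $C^*$-algebras. Lemmens, Roelands and Wortel \cite{LRW} treated Thompson's metric for JB-algebras and Hilbert's metric for JBW-algebras, and Roelands and Wortel \cite{RW} completed the case of JB-algebras. For more general cones see \cite{Wa,RT,KR}. In particular, either metric determines the Jordan algebra $A_\sa$ of selfadjoint elements.

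The aim of this paper is to show that the Jordan structure is already determined by the geometry at large scales. A map $f\colon X\to Y$ between metric spaces is a \emph{quasi-isometry} with constants $\lambda,\mu>0$ and $C\ge0$ if there is a map $g\colon Y\to X$ such that
\begin{equation}\label{e:qi}
\begin{aligned}
d(fx,fx')&\le\mu\, d(x,x')+C, &\qquad d(gfx,x)&\le C,\\
d(gy,gy')&\le\lambda\, d(y,y')+C, & d(fgy,y)&\le C
\end{aligned}
\end{equation}
for all $x,x'\in X$ and $y,y'\in Y$. Up to a change of $C$, this says that $f(X)$ is $C$-dense and $\lambda^{-1}d(x,x')-C\le d(fx,fx')\le\mu\, d(x,x')+C$. We call $D:=\lambda\mu$ the \emph{distortion}. No bound on $C$ will ever be imposed, and $f$ need not be continuous.

Much is known for the two examples above. Amir \cite{Am} and Cambern \cite{Ca} proved that a linear isomorphism of distortion less than $2$ between $C(K)$ and $C(L)$ forces $K$ and $L$ to be homeomorphic, and Cohen \cite{Co} showed that this fails at distortion $2$. After nonlinear results with smaller constants by Jarosz \cite{Ja}, Dutrieux and Kalton \cite{DK}, and G\'orak \cite{Go}, the constant $2$ was reached for quasi-isometries by Galego and Porto da Silva \cite{GP}. For matrix algebras with $n\ge3$, Kleiner and Leeb \cite{KL} and Eskin and Farb \cite{EF} showed that every quasi-isometry of $SL_n(\mathbb C)/SU_n$ is at bounded distance from an isometry. Their proofs use the maximal flats and depend on the rank being finite. For general operator algebras the closest work appears to be the linear theory of Ricard and Roydor \cite{RR}. They proved that von Neumann algebras and separable nuclear $C^*$-algebras are stable for the completely bounded Banach--Mazur distance, with constants very close to $1$, and they deduced from \cite{CC} that general $C^*$-algebras are not. We are not aware of earlier results on quasi-isometries of the cones of infinite dimensional noncommutative algebras, even for $\lambda=\mu=1$.

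The method of \cite{HM,LRW} is to linearize an isometry at a point, which is not possible for a quasi-isometry. Following the plan of Mostow \cite{Mos}, we instead construct a map at infinity and apply projective geometry to it. Our boundary is the space of pure states, so the algebra need not contain any nontrivial projections. The starting estimate, Lemma~\ref{l:bump}, is a noncommutative version of the peak function argument of \cite{Go,GP}. It produces one state for each scale, and the main difficulty is to find a single pure state that works at all scales. We do this with discrete paths along which contraction propagates backwards. This is in the spirit of the cone field arguments of hyperbolic dynamics and of the higher rank Morse lemma \cite{KLP}.

\bigskip

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts about the metrics and about pure states that we need. In Section~\ref{sec:T} we show that a Thompson's metric quasi-isometry of distortion less than $2$ induces a homeomorphism of the pure state spaces which is projectively semilinear on each irreducible representation, and we turn it into a Jordan isomorphism. In Section~\ref{sec:H} we show that a Hilbert's metric quasi-isometry with small constants lifts, possibly after an inversion, to a Thompson's metric quasi-isometry. Our main results are the following, where $U_bx:=bxb$.

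\begin{theorem}\label{t:iso}
Let $A$ and $B$ be unital $C^*$-algebras. Suppose that $A$ has no irreducible representation of dimension two, or that $A$ and $B$ are von Neumann algebras. Then $A_\sa$ and $B_\sa$ are Jordan isomorphic if and only if there is a quasi-isometry $(\CA,d_T)\to(\CB,d_T)$ of distortion less than $2$. This fails for distortion equal to $2$.
\end{theorem}

For instance, two von Neumann algebras whose cones are at finite Gromov--Hausdorff distance are Jordan isomorphic. We can also describe the quasi-isometry itself, up to a scalar in each irreducible representation. Recall that all derivations of von Neumann algebras and of simple unital $C^*$-algebras are inner \cite[Section~4.1]{Sa}.

\begin{theorem}\label{t:form}
Let $A$ and $B$ be unital $C^*$-algebras. Suppose that $A$ has no irreducible representation of dimension two and that all derivations of $A$ are inner. If $f\colon(\CA,d_T)\to(\CB,d_T)$ is a quasi-isometry of distortion less than $2$, then there is a bijective Thompson's metric isometry $\varphi\colon\CA\to\CB$ such that
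\[
\sup_{a\in\CA}\ \sup_{\pi}\ d_H\big(\pi(f(a)),\pi(\varphi(a))\big)<\infty,
\]
where $\pi$ runs over the irreducible representations of $B$.
\end{theorem}

\begin{theorem}\label{t:hilbert}
Let $A$ and $B$ be unital $C^*$-algebras with $A$ infinite dimensional, and let $f\colon(\ol A_+^\circ,d_H)\to(\ol B_+^\circ,d_H)$ be a quasi-isometry with $\lambda=\mu=1+10^{-4}$.
\begin{enumerate}[(a)]
\item If $A$ and $B$ are as in Theorem~\ref{t:iso}, then $A_\sa$ and $B_\sa$ are Jordan isomorphic.
\item If $A$ is simple or a factor, then there are $\eps\in\{-1,1\}$, $b\in\CB$, and a Jordan isomorphism $J\colon A_\sa\to B_\sa$ such that
\[
\sup_{a\in\CA}d_H\big(f(\ol a),\ol{U_bJ(a^\eps)}\big)<\infty.
\]
\end{enumerate}
\end{theorem}

For factors, part (b) is the coarse form of the main theorem of \cite{LRW}. The constant in Theorem~\ref{t:hilbert} has not been optimized.

\section{Preliminaries}\label{sec:prelim}

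Throughout, $A$ and $B$ are unital $C^*$-algebras, and scalars are identified with multiples of the unit $1$. Our references for $C^*$-algebras are \cite{Dix,Ped}.

\subsection{Hilbert's and Thompson's metrics}

Put $F(x,y):=\log M(x/y)$, so that $d_T$ is the maximum and $d_H$ the sum of $F(x,y)$ and $F(y,x)$. For a nonzero positive functional $\tau$ we write
\[
\tau[x,y]:=\log\tau(x)-\log\tau(y).
\]
Then $\tau[x,y]\le F(x,y)$, with equality for some pure state $\tau$. A \emph{congruence} $x\mapsto c^*xc$, with $c$ invertible, preserves $F$ and permutes the positive multiples of pure states. Also $F(x^{-1},y^{-1})=F(y,x)$. Hence for each central projection $p$ the involution $\iota_p(x):=px+(1-p)x^{-1}$ is a Thompson's metric isometry.

The path
\[
\gamma_x^y(t):=x^{1/2}(x^{-1/2}yx^{-1/2})^tx^{1/2},\qquad 0\le t\le1,
\]
is a constant speed geodesic from $x$ to $y$ for $d_T$. It commutes with congruences, is monotone in $x$ and $y$, and satisfies $\gamma_{\alpha x}^{\beta y}(t)=\alpha^{1-t}\beta^t\gamma_x^y(t)$ for $\alpha,\beta>0$, see \cite{KA}.

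\subsection{Pure states}

Choose one irreducible representation $(\pi,H_\pi)$ for each point of the spectrum $\hat A$, and let $A$ act on $H_A:=\bigoplus_\pi H_\pi$. A nonzero vector in one of the summands is called \emph{pure}. The pure states correspond bijectively to the lines spanned by pure vectors. The \emph{angle} between two pure states is the angle between their lines, and $\|\rho-\rho'\|=2\sin\angle(\rho,\rho')$. We write $\xi[x,y]$ for $\rho[x,y]$ if $\rho$ is the state of $\xi$.

The set $\P(A)$ of pure states is given the weak* topology. The space $\hat A$ is compact, and the natural map $\P(A)\to\hat A$ is continuous, open and surjective \cite[3.1.8, 3.4.11]{Dix}. We use Kadison's transitivity theorem \cite[2.8.3]{Dix} in the following form. If $z\in\prod_\pi B(H_\pi)$ and $\xi_1,\ldots,\xi_n$ are pure vectors, then some $x\in A$ satisfies $x\xi_i=z\xi_i$ for all $i$, and $x$ can be chosen selfadjoint if $z$ is.

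For $\rho\in\P(A)$ let
\[
N_\rho:=\{u\in A_+\colon\|u\|<1,\ \rho(u)=0\}.
\]
This set is directed upwards and increases to $1-q$ in $A^{**}$, where the support projection $q$ of $\rho$ satisfies $qxq=\rho(x)q$ for $x\in A$, see \cite[Sections~1.4 and~3.13]{Ped}. Consequently a net of states $(\tau_i)$ converges weak* to $\rho$ as soon as $\tau_i(u)\to0$ for all $u\in N_\rho$. Moreover,
\begin{equation}\label{e:angle}
\sup_{u\in N_\rho}\rho'(u)=\sin^2\angle(\rho,\rho')\qquad\mbox{for }\rho'\in\P(A).
\end{equation}

\begin{lemma}\label{l:dini}
If $\rho\in\P(A)$ and $x\in\CA$, then for all sufficiently large $u\in N_\rho$,
\[
x\le3(\rho(x)+\|x\|u)\quad\mbox{and}\quad\rho(x)\le3(x+\|x\|u).
\]
\end{lemma}
\begin{proof}
In $A^{**}$ we have $x\le2qxq+2(1-q)x(1-q)$ and $qxq\le2x+2(1-q)x(1-q)$. These give $x\le2\rho(x)+2\|x\|(1-q)$ and $\rho(x)\le2x+3\|x\|(1-q)$. So for each of the two inequalities, the difference of the right and left hand sides is an increasing net of continuous functions on the state space with a strictly positive pointwise limit. By compactness it is eventually positive.
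\end{proof}

For $u\in N_\rho$ and $t\ge0$ we put $w_t(u):=e^{-t}+(e^t-e^{-t})u$. Note that
\begin{equation}\label{e:w}
d_T(w_t(u),1)=t,\qquad\rho(w_t(u))=e^{-t},\qquad w_t(u)\ge e^tu.
\end{equation}

\subsection{Quasi-isometries}

When $f$ and $g$ satisfy \eqref{e:qi}, we write $O(1)$ for a quantity bounded in terms of $\lambda$, $\mu$ and $C$ only. The constants $K,K_0,K_1,K_2$ below also depend only on these. To \emph{normalize at} $a\in\CA$ means to replace $f$ by $U_{f(a)^{-1/2}}\circ f\circ U_{a^{1/2}}$, and to change $g$ and all states under consideration accordingly. This does not affect \eqref{e:qi}, and afterwards $a=1$, $f(1)=1$, and $d(g(1),1)\le C$.

\section{Thompson's metric quasi-isometries}\label{sec:T}

In this section $d=d_T$, and $f\colon\CA\to\CB$ and $g\colon\CB\to\CA$ satisfy \eqref{e:qi} with $D=\lambda\mu<2$. The situation is symmetric in $f$ and $g$, with $\lambda$ and $\mu$ interchanged.

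\subsection{Orientation}

\begin{lemma}\label{l:bump}
For $\rho\in\P(A)$, $a\in\CA$ and $R\ge0$ there are a state $\tau$ on $B$ and $\eps\in\{-1,1\}$ such that
\begin{equation}\label{e:bump}
\tau[f(x)^\eps,f(a)^\eps]\le-R/\lambda+\mu\max\{d(x,a),R+\rho[x,a]\}+O(1)\qquad\mbox{for all }x\in\CA.
\end{equation}
\end{lemma}
\begin{proof}
Normalize at $a$, and put $b_u:=e^{-R}+u$ for $u\in N_\rho$. As $d(b_u,1)\ge R$, there are a state $\tau_u$ and a sign $\eps_u$ with
\[
\log\tau_u(f(b_u)^{\eps_u})=-d(f(b_u),1)\le-R/\lambda+O(1).
\]
Fix $x$ and let $r$ be the maximum in \eqref{e:bump}. Then $b_u\le2\le2e^rx$, and $x\le3e^rb_u$ for large $u$ by Lemma~\ref{l:dini}. So $d(f(x),f(b_u))\le\mu r+O(1)$, and \eqref{e:bump} holds at $x$ for $(\tau_u,\eps_u)$. Any cluster point of the net $(\tau_u,\eps_u)$ is as required.
\end{proof}

Let $\sigma\in\P(B)$, let $x_1,x_2$ be within distance $t$ of $a$, and put $\Delta:=\max_j\sigma[f(x_j),f(a)]$. Apply Lemma~\ref{l:bump} to $g$, $\sigma$ and $f(a)$ with $R=\mu t+C-\Delta\ge0$. At the points $f(x_j)$ the maximum in \eqref{e:bump} is at most $\mu t+C$. We obtain a state $\tau$ on $A$ and a sign $\eps$ with $\tau[x_j^\eps,a^\eps]\le\Delta/\mu+(D-1)t+O(1)$, that is,
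\begin{equation}\label{e:cover}
\max_j\sigma[f(x_j),f(a)]\ge\mu\big(\max_j\tau[x_j^\eps,a^\eps]-(D-1)t\big)-O(1).
\end{equation}
For $x_1=e^ta$ and $x_2=e^{-t}a$ the sign is irrelevant, and we find that
\begin{equation}\label{e:convex}
\max\big\{\sigma[f(e^ta),f(a)],\ \sigma[f(e^{-t}a),f(a)]\big\}\ge\mu(2-D)t-O(1).
\end{equation}

We say that $f$ is \emph{increasing} if $f(e^tx)\ge\exp(\mu(2-D)t-O(1))f(x)$ for all $x\in\CA$ and $t\ge0$.

\begin{proposition}\label{p:central}
There is a central projection $p\in B$ such that $\iota_p\circ f$ is increasing.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{e:gap}
|\log\beta|\ge\mu(2-D)t-O(1)\quad\mbox{for all $\beta$ in the spectrum of }f(x)^{-1}f(e^tx).
\end{equation}
After a congruence, $f(x)=e^{-h}$ and $f(e^tx)=e^h$ with $\|h\|\le r:=(\mu t+C)/2$. Let $m$ be the minimum of the spectrum of $|h|$. The points $y_\pm:=\exp(\pm(r-|h|))$ are at distance $2(r-m)$ from each other, and both are within $r$ of $e^h$ and of $e^{-h}$. So $g(y_\pm)$ are within $r':=\lambda r+2C$ of $x$ and of $e^tx$. Hence they lie in the order interval $[e^{t-r'}x,e^{r'}x]$, which has diameter $2r'-t$. Therefore $2(r-m)\le\mu(2\lambda r-t)+O(1)$, which is \eqref{e:gap}.

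Fix $\pi\in\hat B$, and consider the logarithms of the smallest and the largest spectral value of $\pi(f(x)^{-1}f(e^tx))$. They equal $-F(\pi f(x),\pi f(e^tx))$ and $F(\pi f(e^tx),\pi f(x))$, so they change by $O(1)$ when $x$ and $t$ move by at most $1$. By \eqref{e:gap} there is $t_0=O(1)$ such that neither changes sign on the connected set $\CA\times[t_0,\infty)$. We take $t_0$ so large that the right hand side of \eqref{e:convex} is at least $1$ for $t=t_0$.

\emph{Claim.} The two signs agree.

Suppose that the first is negative and the second is positive, and normalize at $1$. For nonzero $\xi\in H_\pi$ and $k\in\mathbb Z$ put $\phi_k(\xi,x):=\log\langle f(e^{kt_0}x)\xi,\xi\rangle$. By \eqref{e:convex} we have $\max\{\phi_{k-1},\phi_{k+1}\}\ge\phi_k+1$. By induction,
\begin{equation}\label{e:propagate}
\begin{aligned}
\phi_{k+1}\le\phi_k&\ \Longrightarrow\ \phi_j\le\phi_{j-1}-1\ \mbox{ for all }j\le k,\\
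\phi_{k-1}\le\phi_k&\ \Longrightarrow\ \phi_j\le\phi_{j+1}-1\ \mbox{ for all }j\ge k.
\end{aligned}
\end{equation}
Let $r$ be large, and let $n$ be large in terms of $r$. By assumption there are unit vectors $\xi,\eta\in H_\pi$ with $\phi_{n+1}(\xi,1)\le\phi_n(\xi,1)$ and $\phi_{-n-1}(\eta,1)\le\phi_{-n}(\eta,1)$. So
\[
\phi_n(\xi,1)\le\phi_1(\xi,1)-(n-1)\quad\mbox{and}\quad\phi_{-n}(\eta,1)\le\phi_0(\eta,1)-n.
\]
We may assume that $\langle\xi,\eta\rangle\ge0$. Then $\xi-\eta\perp\xi+\eta$ and $\|\xi-\eta\|\le\|\xi+\eta\|$. By transitivity there is $y\in B$ with $e^{-r}\le y\le1$ such that $y(\xi+\eta)=\xi+\eta$ and $y(\xi-\eta)=e^{-r}(\xi-\eta)$. Let $x:=g(y)$. As $|\phi_k(\cdot,x)-\phi_k(\cdot,1)|\le Dr+O(1)$ for all $k$, and $n$ is large, we still have $\phi_n(\xi,x)<\phi_1(\xi,x)$ and $\phi_{-n}(\eta,x)<\phi_0(\eta,x)$. Now \eqref{e:propagate} yields
\[
\phi_1(\xi,x)\le\phi_0(\xi,x)-1\quad\mbox{and}\quad\phi_1(\eta,x)\ge\phi_0(\eta,x)+1.
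\]
On the other hand, $f(x)$ and $f(e^{t_0}x)$ are within $O(1)$ of $y$. In the norm that either of them defines on $H_\pi$, the length of $\xi-\eta$ is therefore at most $e^{-r/2+O(1)}$ times that of $\xi+\eta$. For large $r$ this gives $|\phi_k(\xi,x)-\phi_k(\eta,x)|<1$ for $k=0,1$. This contradiction proves the claim.

Let $p$ be the spectral projection of $f(1)^{-1/2}f(e^{t_0})f(1)^{-1/2}$ for $(1,\infty)$. It belongs to $B$ by \eqref{e:gap}. By the claim it is $0$ or $1$ in each irreducible representation, so it is central. The claim and \eqref{e:gap} give the required inequality for $t\ge t_0$, and for $t\le t_0$ it follows from \eqref{e:qi}.
\end{proof}

\begin{lemma}\label{l:sign}
If $f$ is increasing, then so is $g$, and Lemma~\ref{l:bump} holds with $\eps=1$ for both $f$ and $g$.
\end{lemma}
\begin{proof}
In the proof of Lemma~\ref{l:bump} we have $d(b_u,e^{-R/2})\le R/2+\log2$, so
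\[
f(b_u)\le e^{\mu R/2+O(1)}f(e^{-R/2})\le e^{\mu(D-1)R/2+O(1)}.
\]
Since $D(D-1)<2$, we have $\mu(D-1)/2<1/\lambda$. Hence there is $R_0=O(1)$ such that for $R\ge R_0$ the distance $d(f(b_u),1)\ge R/\lambda-O(1)$ is attained at the bottom of the spectrum, and we may take $\eps_u=1$. For $R\le R_0$ every state satisfies \eqref{e:bump} with $\eps=1$.

It follows that the analogue of \eqref{e:cover} for $g$ holds with $\eps=1$. Applied to the single point $e^ty$ and the base point $y$, it gives $\rho[g(e^ty),g(y)]\ge\lambda(2-D)t-O(1)$ for all $\rho\in\P(A)$. So $g$ is increasing, and the first part of the proof applies to $g$.
\end{proof}

Replacing $f$ by $\iota_p\circ f$ and $g$ by $g\circ\iota_p$, and normalizing at $1$, we assume from now on that $f$ and $g$ are increasing and $f(1)=1$.

Suppose that $x_1,x_2$ are within $s$ of $a$ and $x_1+x_2\ge e^sa/9$. Then \eqref{e:cover}, with $\eps=1$, holds for all pure states $\sigma$ and shows that
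\[
f(x_1)+f(x_2)\ge\exp(\mu(2-D)s-O(1))f(a).
\]
We can therefore fix $s=O(1)$ so large that for \emph{every} state $\tau$ on $B$,
\begin{equation}\label{e:key}
d(x_1,a),\,d(x_2,a)\le s\ \mbox{ and }\ x_1+x_2\ge e^sa/9\quad\Longrightarrow\quad\max_j\tau[f(x_j),f(a)]\ge1,
\end{equation}
and so that the same holds for $g$.

\subsection{The boundary map}

\begin{definition}
Let $\rho\in\P(A)$. A \emph{$\rho$-path} is a sequence $(a_k)_{k\ge0}$ in $\CA$ such that
\[
d(a_{k+1},a_k)\le s,\qquad\rho[a_{k+1},a_k]=-s,\qquad a_k+a_{k+2}\ge e^sa_{k+1}/9
\]
for all $k\ge0$. A state $\tau$ on $B$ \emph{follows} $\rho$ if $\tau[f(a_{k+1}),f(a_k)]\le-1$ for all $\rho$-paths and all $k\ge0$. We use the same terms for $g$.
\end{definition}

\begin{lemma}\label{l:extend}
If $d(x,a)\le s$ and $\rho[x,a]\ge s-1$, then there is a $\rho$-path with $a_0=a$ and $x+a_1\ge e^sa/9$.
\end{lemma}
\begin{proof}
After a congruence $a=1$. By Lemma~\ref{l:dini} and \eqref{e:w}, for large $u\in N_\rho$ we have
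\[
x+w_s(u)\ge x+\|x\|u\ge\rho(x)/3\ge e^s/9.
\]
Put $a_1:=w_s(u)$. Repeat this step with $(a_0,a_1)$ in place of $(x,a)$, and so on.
\end{proof}

\begin{lemma}\label{l:follow}
Let $(\tau_n)$ be a sequence of states on $B$ such that $\limsup_n\frac1n\tau_n[f(a_n),f(a_0)]<0$ for every $\rho$-path. Then each weak* cluster point of $(\tau_n)$ follows $\rho$.
\end{lemma}
\begin{proof}
Fix a $\rho$-path and an index $k$. Each of the numbers $\tau_n[f(a_{j+1}),f(a_j)]$ is at least $-\mu s-C$. So for large $n$ one of those with $k<j<n$ is nonpositive. Then \eqref{e:key}, applied to $a_{j-1}$, $a_{j+1}$ and the base point $a_j$, gives $\tau_n[f(a_j),f(a_{j-1})]\le-1$. By downward induction $\tau_n[f(a_{k+1}),f(a_k)]\le-1$, and this passes to cluster points.
\end{proof}

\begin{proposition}\label{p:boundary}
There are a bijection $\Phi\colon\P(A)\to\P(B)$ and a constant $K$ such that for $\rho\in\P(A)$, $\sigma=\Phi(\rho)$, $a,x\in\CA$ and $t\ge d(x,a)$,
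\begin{equation}\label{e:boundary}
\sigma[f(x),f(a)]\ge t/s-K(t-\rho[x,a])-Ks.
\end{equation}
The same inequality holds for $g$ and $\Phi^{-1}$.
\end{proposition}
\begin{proof}
Fix $\rho\in\P(A)$, and let $E$ be the set of states that follow $\rho$. It is convex and weak* compact.

\emph{Step 1: $E$ is a nonempty face.} Let $\tau_R$ be the state provided by Lemma~\ref{l:bump} for $\rho$, $a=1$, $R$ and $\eps=1$. For any $\rho$-path, $d(a_n,1)-ns$ is bounded above and $\rho[a_n,1]+ns$ is constant. So \eqref{e:bump} gives
\[
\limsup_n\tfrac1n\,\tau_{2ns}[f(a_n),f(a_0)]\le-2s/\lambda+\mu s=-(2-D)s/\lambda<0.
\]
By Lemma~\ref{l:follow}, every cluster point of $(\tau_{2ns})_n$ lies in $E$.

If a state $\tau'$ is dominated by a multiple of some $\tau\in E$, then $\tau'[f(a_n),f(a_0)]+n$ is bounded above along each $\rho$-path. So $\tau'\in E$, by Lemma~\ref{l:follow} applied to a constant sequence. Thus $E$ is a nonempty closed face of the state space, and its extreme points are pure.

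\emph{Step 2: every $\sigma\in E$ satisfies \eqref{e:boundary}.} Put $K:=\max\{\lambda,\mu\}s+C+1$, and first let $d(x,a)\le s$. If $\rho[x,a]\ge s-1$, take the path from Lemma~\ref{l:extend}. As $\sigma[f(a_1),f(a)]\le-1$, it follows from \eqref{e:key} that $\sigma[f(x),f(a)]\ge1$. If $\rho[x,a]<s-1$, we still have $\sigma[f(x),f(a)]\ge-\mu s-C$. In both cases
\[
\sigma[f(x),f(a)]\ge1-K(s-\rho[x,a]).
\]
For general $x$ and $t>0$, divide $\gamma_a^x$ into $\lceil t/s\rceil$ equal pieces and add these inequalities. The case $t=0$ is trivial.

\emph{Step 3: $E$ is a single point.} Let $\sigma\in E$ be pure, and let $\rho_R$ be the state on $A$ provided by Lemma~\ref{l:bump} for $g$, $\sigma$, the base point $1$, $R$ and $\eps=1$. Take $u\in N_\rho$, $t:=R/\mu$ and $x:=w_t(u)$. Then $d(f(x),1)\le R+C$. Since $\rho[1,x]=t$, Step~2 gives $\sigma[f(x),1]\le Ks$. Evaluating \eqref{e:bump} at $f(x)$, we get
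\[
t+\log\rho_R(u)\le\log\rho_R(x)\le-R/\mu+\lambda R+O(1)=(D-1)t+O(1).
\]
As $D<2$, we see that $\rho_R(u)\to0$ as $R\to\infty$. Hence $\rho_R\to\rho$, and Step~1 for $g$ shows that $\rho$ follows $\sigma$.

We can now repeat the previous paragraph with $f$ and $g$ interchanged, and conclude that $\tau_R\to\sigma$. The states $\tau_R$ do not depend on $\sigma$, so $E$ has only one extreme point, and $E=\{\sigma\}$.

Define $\Phi(\rho):=\sigma$, and define $\Psi\colon\P(B)\to\P(A)$ in the same way from $g$. We showed that $\rho$ follows $\Phi(\rho)$, so $\Psi\Phi$ is the identity. By symmetry, so is $\Phi\Psi$.
\end{proof}

\subsection{Linearization}

Note that \eqref{e:boundary} is preserved when we normalize at a point and change $\Phi$ accordingly.

\begin{lemma}\label{l:Phi}
After normalizing at any point, $\Phi$ and $\Phi^{-1}$ have the following properties.
\begin{enumerate}[(a)]
\item They are weak* continuous.
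\item They are uniformly continuous for the angle, with a modulus that depends only on $\lambda,\mu,C$.
\item If the line of $\rho_3$ lies in the span of the lines of $\rho_1$ and $\rho_2$, then the same is true of their images.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $\Phi$. Let $\sigma=\Phi(\rho)$, $v\in N_\sigma$, and $x_t:=g(w_t(v))$. Apply \eqref{e:boundary} for $g$ to the pairs $(1,w_t(v))$ and $(w_t(v),1)$, and use \eqref{e:w}. We find a constant $K_1$ such that, for all $\rho'\in\P(A)$ and $t\ge0$,
\begin{equation}\label{e:transfer}
\|x_t\|\le K_1e^{\lambda t},\qquad\rho(x_t)\le K_1e^{-t/s},\qquad\big(\Phi(\rho')(v)\big)^K\le K_1\rho'(x_t).
\end{equation}

If $\rho_i\to\rho$, then $\limsup_i(\Phi(\rho_i)(v))^K\le K_1^2e^{-t/s}$ for all $t$. So $\Phi(\rho_i)(v)\to0$ for all $v\in N_\sigma$, which proves (a).

From \eqref{e:angle} and \eqref{e:transfer} we get, for all $t\ge0$,
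\[
\sin^{2K}\angle(\Phi(\rho),\Phi(\rho'))\le K_1^2\big(e^{-t/s}+e^{\lambda t}\|\rho-\rho'\|\big),
\]
which proves (b).

In (c), the state $\rho_3$ is dominated by a multiple of $\rho_1+\rho_2$. If $v\in N_{\Phi(\rho_1)}\cap N_{\Phi(\rho_2)}$, then $\rho_3(x_t)\to0$ by \eqref{e:transfer}, and so $\Phi(\rho_3)(v)=0$. By transitivity, this forces the line of $\Phi(\rho_3)$ into the span of the other two.
\end{proof}

Two distinct pure states belong to the same $H_\pi$ if and only if the span of their lines contains the line of a third pure state. So $\Phi$ induces a bijection $\pi\mapsto\pi'$ from $\hat A$ onto $\hat B$, which is a homeomorphism by (a). By (c), $\Phi$ restricts to a bijection from the projective space of $H_\pi$ onto that of $H_{\pi'}$ which preserves collinearity in both directions. In particular, the sets of representations of dimension one, and of dimension two, correspond.

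\begin{proposition}\label{p:fibre}
There is a constant $K_0$ with the following property. If $\dim H_\pi\ne2$, then $\Phi$ is induced on $H_\pi$ by a linear or conjugate linear bijection $T_\pi\colon H_\pi\to H_{\pi'}$ with $\|T_\pi\|=1$ and $\|T_\pi^{-1}\|\le K_0$, and
\begin{equation}\label{e:fibre}
d_H\big(T_\pi^*\,\pi'(f(a))\,T_\pi,\ \pi(a)\big)\le2\log K_0\qquad\mbox{for all }a\in\CA.
\end{equation}
\end{proposition}
\begin{proof}
This is trivial in dimension one, so let $\dim H_\pi\ge3$. By the fundamental theorem of projective geometry \cite{Fa}, $\Phi$ is induced by an additive bijection $T$ with $T(z\xi)=\chi(z)T\xi$ for some field automorphism $\chi$ of $\mathbb C$. Apply Lemma~\ref{l:Phi}(b) to the lines through $\xi_1+z\xi_2$, where $\xi_1,\xi_2$ are independent. We see that $\chi(z)\to0$ as $z\to0$. So $\chi$ is continuous, and $T$ is linear or conjugate linear.

After normalizing at $a$, the map $\Phi$ is induced by $T_a:=\pi'(f(a))^{1/2}T\pi(a)^{-1/2}$. By Lemma~\ref{l:Phi}(b) for $\Phi^{-1}$, there is $\theta>0$, depending only on $\lambda,\mu,C$, such that $T_a$ maps orthogonal lines to lines at angle at least $\theta$. Any two-dimensional subspace of $H_\pi$ has an orthonormal basis $\xi_1,\xi_2$ whose images under $T_a$ are orthogonal, say with norms $s_1\ge s_2$. The images of the orthogonal lines through $\xi_1\pm\xi_2$ are at angle $2\arctan(s_2/s_1)$. Hence $s_1/s_2\le K_0:=\cot(\theta/2)$.

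It follows that $\|T_a\xi\|\le K_0\|T_a\xi'\|$ for all unit vectors $\xi,\xi'\in H_\pi$. For $a=1$ this shows that $T$ is bounded and that $T_\pi:=T/\|T\|$ has inverse of norm at most $K_0$. For general $a$ it is \eqref{e:fibre}.
\end{proof}

Suppose now that $A$ has no irreducible representation of dimension two. Then $T:=\bigoplus_\pi T_\pi$ is a bounded invertible real linear operator from $H_A$ to $H_B$. The next result shows that its summands, which were found separately, fit together.

\begin{proposition}\label{p:glue}
We have $TA_\sa T^{-1}\subseteq B$ and $T^{-1}B_\sa T\subseteq A$.
\end{proposition}
\begin{proof}
By symmetry it suffices to prove the first inclusion. Let $h\in A_\sa$ and $t>0$, and put
\[
y_\pm:=f(e^{\pm th}),\qquad k:=\frac1{2t}\,y_-^{-1/2}\log\big(y_-^{-1/2}y_+y_-^{-1/2}\big)\,y_-^{1/2}\in B.
\]
For $|r|\le t$ let $y_r:=\gamma_{y_-}^{y_+}(\frac{t+r}{2t})=y_-e^{(t+r)k}$. Then $y_0k=k^*y_0$ and $y_r=e^{rk^*/2}y_0e^{rk/2}$.

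Fix $\pi$, and let all operators act on $H_\pi$ or $H_{\pi'}$. By \eqref{e:fibre} there are real numbers $\alpha$ and $\beta=\beta(\pi)$ such that
\[
e^{\alpha+\beta r}e^{rh}\le T^*y_rT\le K_0^2\,e^{\alpha+\beta r}e^{rh}
\]
for $r=\pm t$. By the monotonicity of $\gamma$, this holds for all $|r|\le t$. The operator $k':=T^{-1}kT-\beta$ is selfadjoint for the Hilbert space norm $|\xi|:=e^{-\alpha/2}\|y_0^{1/2}T\xi\|$, and the inequalities read
\[
\|e^{rh/2}\xi\|\le|e^{rk'/2}\xi|\le K_0\|e^{rh/2}\xi\|.
\]
So for complex $z$ with real part $r\in[-t,t]$,
\[
\|e^{zk'/2}e^{-zh/2}\xi\|\le|e^{zk'/2}e^{-zh/2}\xi|=|e^{rk'/2}e^{-zh/2}\xi|\le K_0\|\xi\|.
\]
Cauchy's estimate for the derivative at $z=0$ gives $\|k'-h\|\le2K_0/t$. Therefore
\begin{equation}\label{e:near}
\|ThT^{-1}+\beta(\pi)-k\|_{B(H_{\pi'})}\le\epsilon:=2K_0^2/t\qquad\mbox{for all }\pi\in\hat A.
\end{equation}

It remains to absorb the scalars $\beta(\pi)$. Fix $\pi_0$, a point $\theta$ in the spectrum of $\pi_0(h)$, and a pure state $\rho_0$ of $H_{\pi_0}$ with $\rho_0((h-\theta)^2)<\epsilon^2$. By Lemma~\ref{l:Phi}(a), the conditions
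\[
\rho((h-\theta)^2)<\epsilon^2\quad\mbox{and}\quad|\Phi(\rho)(k)-\Phi(\rho_0)(k)|<\epsilon
\]
define an open neighborhood of $\rho_0$ in $\P(A)$. Let $\rho$ be in this neighborhood, with unit vector $\xi\in H_\pi$. Then $\eta:=T\xi/\|T\xi\|$ satisfies $\|(ThT^{-1}-\theta)\eta\|\le K_0\epsilon$. By \eqref{e:near},
\[
|\Phi(\rho)(k)-\beta(\pi)-\theta|\le(K_0+1)\epsilon.
\]
As $\P(A)\to\hat A$ is open, we conclude that $|\beta(\pi)-\beta(\pi_0)|\le(2K_0+3)\epsilon$ on an open neighborhood of $\pi_0$.

We now use a partition of unity, as in the proof of the Dauns--Hofmann theorem in \cite{EO}. Cover $\hat A$ by finitely many such neighborhoods $V_j$ of points $\pi_j$. Their images in $\hat B$ are the spectra of closed ideals $I_j$ whose sum is $B$. So there are positive $z_j\in I_j$ with $\sum_jz_j=1$. Since $\pi'(z_j)=0$ for $\pi\notin V_j$, the element $b:=\sum_j\beta(\pi_j)z_j$ satisfies $\|\pi'(b)-\beta(\pi)\|\le(2K_0+3)\epsilon$ for all $\pi$. With \eqref{e:near} we get
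\[
\|ThT^{-1}-(k-b)\|\le(2K_0+4)\epsilon.
\]
Letting $t\to\infty$ shows that $ThT^{-1}\in B$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:iso} and~\ref{t:form}}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
A Jordan isomorphism is a linear order isomorphism, and hence an isometry. For the converse, first suppose that $A$ has no irreducible representation of dimension two. We adapt the polar decomposition argument of Gardner \cite{Ga} to the real linear operator $T$.

The sets
\[
R_A:=\{x\in A\colon TxT^{-1}\in B\}\quad\mbox{and}\quad R_B:=TR_AT^{-1}
\]
are closed real subalgebras of $A$ and $B$. By Proposition~\ref{p:glue} they contain $A_\sa$ and $B_\sa$. As $x^*=(x+x^*)-x$, both are closed under adjoints. Taking adjoints in the definition of $R_B$ gives $(T^*)^{-1}R_AT^*=R_B$. Thus the positive invertible complex linear operator $S:=T^*T$ satisfies $SR_AS^{-1}=R_A$.

On $B(H_A)$ we have $\Ad S=\exp(\ad\log S)$, where $\ad\log S$ has real spectrum. So $\ad\log S$ is the principal logarithm of $\Ad S$. Expanding the logarithm around a large positive number writes it as a norm limit of real polynomials in $\Ad S$. Hence $\ad\log S$ leaves $R_A$ invariant, and so do $\Ad S^{1/2}$ and its inverse.

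The operator $W:=TS^{-1/2}$ is unitary or anti-unitary on each summand, and $WR_AW^{-1}=R_B$. Therefore $J(h):=WhW^{-1}$ is a Jordan isomorphism from $A_\sa$ onto $B_\sa$.

Now let $A$ and $B$ be von Neumann algebras, and let $z\in A$ and $z'\in B$ be the units of the type $I_2$ summands. The two-dimensional irreducible representations are exactly those of $zA$ and $z'B$. So the homeomorphism $\pi\mapsto\pi'$ identifies the spectra of these summands, which are the spectra of their centers. A type $I_2$ algebra is the algebra of $2\times2$ matrices over its center, so $zA\cong z'B$. For the complementary summands put $T:=\bigoplus_{\pi(z)=0}T_\pi$. Proposition~\ref{p:glue} and the argument above only use Lemma~\ref{l:Phi}(a) and Proposition~\ref{p:fibre}, so they apply to $(1-z)A$ and $(1-z')B$, once we multiply the elements $y_\pm$ by $1-z'$. Hence these summands are Jordan isomorphic as well.

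Finally, Cohen \cite{Co} constructed nonhomeomorphic compact Hausdorff spaces $X$ and $Y$ and a linear isomorphism $L\colon C(X,\mathbb R)\to C(Y,\mathbb R)$ with $\|L\|\,\|L^{-1}\|=2$. The map $\exp\circ L\circ\log$ is a Thompson's metric quasi-isometry of distortion $2$, but $C(X,\mathbb R)$ and $C(Y,\mathbb R)$ are not Jordan isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:form}]
We keep the notation of the previous proof. Since $A=R_A+iR_A$, the map $\ad\log S$ restricts to a derivation of $A$, which equals $\ad k$ for some $k\in A$. Then $\log S-k$ is a scalar on each $H_\pi$, and this remains true when $k$ is replaced by its real part. So on each $H_{\pi'}$ the operator
\[
(T^*)^{-1}aT^{-1}=WS^{-1/2}aS^{-1/2}W^{-1}
\]
is a positive multiple of $\varphi_0(a):=J(U_{e^{-k/2}}a)$. By \eqref{e:fibre}, the theorem holds for the normalized increasing map $f$ with the linear order isomorphism $\varphi_0$. The original map is obtained by composing with a congruence and with $\iota_p$. Both are Thompson's metric isometries and preserve $d_H$ in every irreducible representation.
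\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{t:form} can be omitted, even if $\lambda=\mu=1$.

For $A=M_2(\mathbb C)$ we have $2d_T(x,y)=|\log\det x-\log\det y|+d_H(x,y)$, and $(\ol A_+^\circ,d_H)$ is hyperbolic $3$-space up to scale. In the upper half-space model, the map $(z,t)\mapsto(Lz,t)$, with $L$ real linear, invertible and not a similarity, changes distances by a bounded amount. It is not at bounded distance from an isometry.

Next let $A=K(H)+\mathbb C1$ with $\dim H=\infty$, and let $T\in B(H)$ be invertible with $TT^*\notin A$. Then $f(a):=|Ta^{1/2}T^{-1}|^2$ lies in $\CA$, at bounded distance from $(T^*)^{-1}aT^{-1}$. So $f$ is a quasi-isometry with $\lambda=\mu=1$. By \cite[Theorem~3.2]{LRW}, the isometries are the maps $a\mapsto bWa^{\pm1}W^{-1}b$ with $b\in\CA$ and $W$ unitary or anti-unitary. If one of them satisfied the conclusion of Theorem~\ref{t:form}, then testing on $a=1+nq$, with $q$ a rank one projection and $n\to\infty$, would show that the sign is $+$ and that $(T^*)^{-1}$ is a multiple of $bW$. This would give $TT^*\in A$.
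\end{remark}

\section{Hilbert's metric quasi-isometries}\label{sec:H}

In this section $d=d_H$, the algebra $A$ is infinite dimensional, and $f$ and $g$ are maps between the spaces of rays satisfying \eqref{e:qi} with $\lambda=\mu=1+\delta$, where $\delta:=10^{-4}$. Thus they change a distance $r$ by at most $\delta r+O(1)$. We denote rays by their representatives.

\subsection{Oriented triangles}

For a triple $\x=(x,y,z)$ define the \emph{oriented perimeters}
\[
\ell(\x):=F(x,y)+F(y,z)+F(z,x)\quad\mbox{and}\quad\ell'(\x):=F(y,x)+F(z,y)+F(x,z),
\]
and put $\omega:=\ell-\ell'$. These depend only on the rays. Both $\ell(\x)$ and $\ell'(\x)$ are at least $\diam\x$, and their sum is the perimeter. The inversion changes the sign of $\omega$, and so does a transposition of two vertices. The next lemma shows that $|\omega|$ can be recovered from the metric up to a bounded error.

\begin{lemma}\label{l:fermat}
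For $\x=(x_1,x_2,x_3)$ we have $\inf_w\sum_id(w,x_i)=\max\{\ell(\x),\ell'(\x)\}+O(1)$.
\end{lemma}
\begin{proof}
The sum $\sum_i(F(x_i,w)+F(w,x_i))$ dominates $\ell(\x)$ and $\ell'(\x)$, by the triangle inequality for $F$. Conversely, by linear programming duality for the assignment problem there are real numbers $\alpha_i,\beta_j$ with $\alpha_i+\beta_j\ge F(x_i,x_j)$ for all $i,j$ and
\[
\sum_i(\alpha_i+\beta_i)=\max_{\nu\in S_3}\sum_iF(x_i,x_{\nu(i)})=\max\{\ell(\x),\ell'(\x)\}.
\]
The point $w:=\sum_ie^{-\alpha_i}x_i$ satisfies $F(x_i,w)\le\alpha_i$ and $F(w,x_i)\le\beta_i+\log3$.
\end{proof}

The infimum in the lemma is at most $2\diam\x$, and the perimeter is at most $3\diam\x$. As $|\omega|=2\max\{\ell,\ell'\}-(\ell+\ell')$, we obtain
\begin{equation}\label{e:abs}
\big||\omega(f\x)|-|\omega(\x)|\big|\le7\delta\diam\x+O(1).
\end{equation}

\begin{proposition}\label{p:orient}
After possibly composing $f$ with the inversion, and changing $g$ accordingly,
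\[
|\ell(f\x)-\ell(\x)|\le20\delta\diam\x+O(1)
\]
for all triples $\x$, and the same holds for $g$.
\end{proposition}
\begin{proof}
Let $K_2$ be a large constant. Call a pair $(\x,t)$, with $\x=(x,y,z)\in(\CA)^3$, \emph{fat} if $x\le y\le z\le e^tx$ and there are pure vectors $\xi_1,\xi_2,\xi_3$, called \emph{witnesses}, with
\begin{equation}\label{e:fat}
\xi_1[y,x]+\xi_2[z,y]+\xi_3[e^tx,z]\ge(2+8\delta)t+K_2.
\end{equation}
Then $\diam\x\le\ell(\x)\le t$ and $\omega(\x)\le-8\delta t-K_2$. So $|\omega(f\x)|\ge K_2-O(1)$ by \eqref{e:abs}. As $\omega(f\x)$ changes by $O(1)$ when the vertices move by at most $1$, its sign is constant along paths of fat pairs, provided $K_2$ is large enough.

We claim that any two fat pairs are joined by such a path. Since $H_A$ is infinite dimensional, there are orthonormal pure vectors $\eta_1,\eta_2,\eta_3$ orthogonal to the six witnesses of the two pairs. Choose $k\in A_\sa$ with $k\eta_j=j\eta_j$. Choose continuous functions $0\le\phi\le\psi\le1$ with $\phi(1)=\psi(2)=1$ and $\phi(2)=\psi(3)=0$, and put
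\[
\x_t:=(1,e^{t\phi(k)},e^{t\psi(k)}).
\]
For $\x_t$ and the vectors $\eta_j$, each term on the left of \eqref{e:fat} takes its largest possible value $t$. So $(\x_t,t)$ is fat whenever $(1-8\delta)t\ge K_2$, which is an inequality satisfied by every fat pair.

It remains to join each of the given pairs $(\x,t)$ to $(\x_t,t)$. By transitivity there is $u\in A$ with $u\xi_i=\xi_i$ and $u\eta_j=0$ for all $i,j$. The triple $\x':=u^*\x u+(1-u)^*\x_t(1-u)$ lies in $(\CA)^3$ and satisfies the required order relations. The states of the $\xi_i$ take the same values on $\x'$ as on $\x$, and the states of the $\eta_j$ take the same values on $\x'$ as on $\x_t$. So the line segments from $\x$ to $\x'$ and from $\x'$ to $\x_t$ give paths of fat pairs. This proves the claim.

After possibly composing with the inversion, we therefore have $\omega(f\x)<0$ for all fat pairs. Now let $\x$ be any triple with $\omega(\x)\le0$, and put $t:=\ell(\x)\le\frac32\diam\x$. Choose representatives with $F(x,y)=F(y,z)=0$, so that $x\le y\le z\le e^tx$. For suitable $\xi_i$ the left hand side of \eqref{e:fat} equals $2t-\omega(\x)$. So either $(\x,t)$ is fat, or $|\omega(\x)|\le12\delta\diam\x+K_2$. In both cases \eqref{e:abs} yields
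\[
|\omega(f\x)-\omega(\x)|\le31\delta\diam\x+O(1).
\]
By transposing two vertices we see that this holds for all triples. As $2\ell=\omega+(\ell+\ell')$, we get the assertion for $f$ with $17\delta$ in place of $20\delta$. Applying it to the triples in the image of $g$ gives the assertion for $g$.
\end{proof}

\subsection{Lifting to the cone}

From now on we assume that the estimate of Proposition~\ref{p:orient} holds for $f$ and $g$, and we put $\kappa:=50\delta$. Normalize at a point, and let $f$ and $g$ take values of norm one. If $x$ and $y$ have norm one, then $F(x,y)=\ell(1,x,y)-d(1,x)$. Hence
\begin{equation}\label{e:local}
|F(f(x),f(y))-F(x,y)|\le\kappa r+O(1)
\end{equation}
whenever $d(x,1),d(y,1)\le r$ and $\|x\|,\|y\|\in[\frac12,2]$, and likewise for $g$. The representatives used here depend on the point at which we normalize. The next result provides a choice that works at all points at once.

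\begin{proposition}\label{p:reference}
For each $\rho\in\P(A)$ there is a state $\tau$ on $B$ such that, for all $a,x\in\CA$,
\begin{equation}\label{e:reference}
F(f(x),f(a))-\tau[f(x),f(a)]\ge F(x,a)-\rho[x,a]-10\kappa\,d(x,a)-O(1).
\end{equation}
\end{proposition}
\begin{proof}
Both sides depend only on the rays. Normalize at $a$, and write $\lesssim$ for an inequality up to a factor $e^{O(1)}$. Then \eqref{e:reference} says that $\tau(f(x))\lesssim e^{10\kappa d(x,1)}\rho(x)$ when $\|x\|=1$.

For $r\ge0$ and $u\in N_\rho$ with $\|u\|\ge\frac12$ let $b_r(u):=e^{-r}+u$, so that $|d(b_r(u),1)-r|\le\log2$. Consider the following condition on a state $\tau$:
\[
W(r)\colon\qquad\tau(f(b_r(u)))\le e^{-r/2}\quad\mbox{for all such }u.
\]
We claim that $W(2r)$ implies that
\begin{equation}\label{e:Q}
\tau(f(x))\lesssim e^{5\kappa r}\rho(x)\qquad\mbox{whenever }\|x\|=1\mbox{ and }d(x,1)\le r+1.
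\end{equation}
Indeed, by Lemma~\ref{l:dini} there is $b=b_{2r}(u)$ with $x\le3(\rho(x)+b)$. Put $y:=f(b)+\rho(x)$. Then $1\le\|y\|\le2$ and
\[
d(y,1)\le\log2-\log\rho(x)\le r+O(1).
\]
It follows that $\rho(x)\lesssim e^{\delta r}g(y)$. Since $f(b)\le y$, the estimate \eqref{e:local} for $g$ gives $b\lesssim e^{3\kappa r}g(y)$. So $x\lesssim e^{3\kappa r}g(y)$, and \eqref{e:local} for $f$ gives $f(x)\lesssim e^{5\kappa r}y$. Finally, $\tau(y)\le e^{-r}+\rho(x)\lesssim\rho(x)$, which proves \eqref{e:Q}.

Applying \eqref{e:Q} to the rays of the $b_r(u)$, we find $r_0=O(1)$ such that $W(2r)$ implies $W(r)$ for $r\ge r_0$. So if $\tau$ satisfies $W(2^n)$ for all large $n$, then \eqref{e:Q} holds for all $r=2^n\ge r_0$. Taking the least such $r$ with $r\ge d(x,1)$ gives \eqref{e:reference} at the point $a$, with a constant that does not depend on $a$.

We now construct $\tau$, working at $a=1$. Given $r$ and $u_0$, some state $\tau$ satisfies $\tau(f(b_r(u_0)))\lesssim e^{(\delta-1)r}$. By \eqref{e:local} it satisfies $\tau(f(b_r(u)))\lesssim e^{(\kappa+\delta-1)r}$ for all $u\le u_0$. As $N_\rho$ is directed, compactness shows that for large $r$ some state satisfies $W(r)$. The sets of states satisfying $W(2^n)$ are thus eventually nonempty, compact and decreasing. A state $\tau$ in their intersection satisfies \eqref{e:reference} at $a=1$.

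For any other $a$, this state then satisfies \eqref{e:reference} with some additive constant depending on $a$. After normalizing at $a$, we get $\tau(f(b_r(u)))\le C_ae^{(10\kappa-1)r}$ for all $r$ and $u$. So $W(r)$ holds at $a$ for all large $r$, and \eqref{e:reference} follows with the uniform constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hilbert}]
Compose $f$ with the inversion if Proposition~\ref{p:orient} requires it, and fix $\rho$ and $\tau$ as in Proposition~\ref{p:reference}. For $x\in\CA$ let $\tilde f(x)$ be the point of the ray $f(\ol x)$ with $\tau(\tilde f(x))=\rho(x)$. Then \eqref{e:reference} becomes
\[
F(\tilde f(x),\tilde f(a))\ge F(x,a)-10\kappa\,d_H(x,a)-O(1).
\]
The same holds with $x$ and $a$ interchanged, and the sum of the two left hand sides is at most $(1+\delta)d_H(x,a)+C$. Hence
\[
|F(\tilde f(x),\tilde f(a))-F(x,a)|\le(10\kappa+\delta)d_H(x,a)+O(1)\le\tfrac19d_T(x,a)+O(1).
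\]
Given $y\in\CB$, choose $x$ on the ray $g(\ol y)$ with $\rho(x)=\tau(y)$. Then $\tau[\tilde f(x),y]=0$, so $d_T(\tilde f(x),y)\le d_H(\tilde f(x),y)\le C$. Thus $\tilde f$ is a Thompson's metric quasi-isometry of distortion $\frac{10}9\cdot\frac98<2$, and (a) follows from Theorem~\ref{t:iso}.

In (b), the algebra $A$ has no finite dimensional representations and all its derivations are inner, so Theorem~\ref{t:form} applies to $\tilde f$. As $\tilde f$ is homogeneous of degree one, we have $p=1$ in Proposition~\ref{p:central}. The resulting isometry $\varphi$ is therefore a linear order isomorphism, and so it has the form $U_bJ$ by \cite[Proposition~2.3]{LRW}.

Since $A$ is prime, any two nonempty open subsets of $\hat A$ meet, and the same is true of the homeomorphic space $\hat B$. For $y\in\CB$ the functions $\pi\mapsto\|\pi(y)\|$ and $\pi\mapsto\|\pi(y^{-1})\|$ are lower semicontinuous, so they come simultaneously arbitrarily close to their suprema. Using a congruence, we conclude that $d_H(y,y')=\sup_\pi d_H(\pi(y),\pi(y'))$ for all $y,y'\in\CB$. So $\tilde f$ is at bounded Hilbert distance from $U_bJ$. If $f$ was composed with the inversion, then (b) follows from $(U_bJa)^{-1}=U_{b^{-1}}J(a^{-1})$.
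\end{proof}

Several questions remain. We do not know whether the assumption on two-dimensional representations can be removed from Theorem~\ref{t:iso}, nor what the best constant in Theorem~\ref{t:hilbert} is. We expect both theorems to have analogues for JB-algebras without spin factor representations, but we have not proved this. It would be most interesting to know whether Theorem~\ref{t:hilbert}(b) holds for quasi-isometries of arbitrary distortion, as it does for $M_n(\mathbb C)$ with $n\ge3$.

\end{document}
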